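\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cnj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\Dfn}[1]{\emph{#1}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\x}{\bullet}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title[Chains and multi-cluster complexes]{Chains in $0$-$1$-fillings
  of sortable shapes and the minimal non-faces of multi-cluster
  complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We prove that, for every finite Coxeter group, all minimal non-faces
  of the $k$-th multi-cluster complex have $k+1$ elements, as
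  conjectured by Ceballos, Labb\'e and Stump.  To this end we carry
  the identification of maximal $0$-$1$-fillings with pipe dreams over
  to the shapes defined by sortable elements of an arbitrary Coxeter
  group.  The rectangle enclosing a north-east chain is replaced by a
  walk that does not vanish in a quotient of the preprojective
  algebra.  In types $ADE$ this describes the multi-cluster complex in
  terms of the derived category.

  We also confirm the conjectured characterisation of the words whose
  subword complex is a multi-cluster complex, and we disprove the
  conjecture that these words maximise the number of facets.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Multitriangulations, $0$-$1$-fillings and pipe dreams}

A $k$-triangulation of a convex polygon is a maximal set of diagonals,
no $k+1$ of which cross mutually.  Jakob Jonsson~\cite{Jonsson}
studied these as fillings of a staircase with zeros and ones.  A
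forbidden configuration then becomes a north-east chain of $k+1$ ones
whose enclosing rectangle fits into the staircase, and this condition
makes sense for other polyominoes, too.

Martin Rubey~\cite{Rubey} showed that the maximal fillings of a moon
polyomino are best understood by looking at their zeros: read as the
crosses of a pipe dream, they form a reduced word for a permutation
which does not depend on the filling.  The same theorem was found by
Luis Serrano and Christian Stump~\cite{SerranoStump}, and versions for
the staircase are due to Alexander Woo~\cite{Woo}, to Vincent Pilaud
and Michel Pocchiola~\cite{PilaudPocchiola} and to Christian
Stump~\cite{Stump}.  Closely related is the duality between pipe
dreams and antidiagonals of Allen Knutson and Ezra
Miller~\cite{KM05}, see also~\cite{JiaMiller}.  Thus, one simplicial
complex has two descriptions: its facets are given by reduced words,
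and its minimal non-faces by chains.

\subsection{Multi-cluster complexes}

The first description is available in any Coxeter group.  Let $W$ be a
finite Coxeter group with longest element $w_0$, and let $c$ be a
Coxeter element.  Cesar Ceballos, Jean-Philippe Labb\'e and Christian
Stump~\cite{CLS} defined the \Dfn{multi-cluster complex}
$\Delta^k_c(W)$ as the subword complex of $w_0$ in the word consisting
of $k$ copies of $c$, followed by the $c$-sorting word of $w_0$.  For
$k=1$ this is the cluster complex, and in type $A$ it is the complex
of $k$-triangulations.  They conjectured that the forbidden
configurations have the same size in all types:

\begin{cnj}[{\cite[Section~9]{CLS}}]\label{cnj:main}
  Every minimal non-face of $\Delta^k_c(W)$ has cardinality $k+1$.
\end{cnj}

They observed that smaller non-faces do not exist.  Moreover, the
conjecture holds for $k=1$, for dihedral groups, in type $A$, and in
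type $B$, where the facets are the centrally symmetric
$k$-triangulations of Daniel Soll and Volkmar
Welker~\cite{SollWelker}.  Apart from computer checks in small rank we
are not aware of any result for $k\geq2$ in types $D$, $E$, $F$ and
$H$.  One obstacle, also noticed in~\cite{CLS}, is that already in
type $B_3$ the minimal non-faces cannot be described by a condition on
pairs.  Recent work on subword complexes, see for
example~\cite{BGS,Li}, has mostly been concerned with their geometric
realisations.

In this article we supply the missing second description.
Theorem~\ref{thm:main} identifies reduced words with maximal fillings
without long chains, for every sortable element of every Coxeter
group, finite or not.  Conjecture~\ref{cnj:main} is the case of the
longest element.  In Section~\ref{sec:derived} we deduce a description
of $\Delta^k_c(W)$ by vanishing compositions of morphisms, which
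answers another question from \cite[Section~9]{CLS}.  In
Section~\ref{sec:words} we settle two further conjectures from the
same source, one positively and one negatively.

\subsection{Preprojective algebras}

To define chains we use the ideals $I_w$ of the preprojective algebra
introduced by Osamu Iyama and Idun Reiten~\cite{IyamaReiten} and by
Aslak Buan, Osamu Iyama, Idun Reiten and Jeanne Scott~\cite{BIRS}.
For sortable $w$ these were analysed by Claire Amiot, Osamu Iyama,
Idun Reiten and Gordana Todorov~\cite{AIRT}.  Their relation to the
Bruhat order and to subwords of $ccc\cdots$ appears in work of Steffen
Oppermann, Idun Reiten and Hugh Thomas~\cite{ORT}.  What we add is the
observation that the failure of a word to contain $w$ is witnessed by
a single walk, and that this walk singles out a chain among the
deleted letters.  Groups which are not simply laced are treated by
unfolding, a technique due to George Lusztig~\cite{Lusztig}, Bernhard
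M\"uhlherr~\cite{Muehlherr} and John Crisp~\cite{Crisp}, see
also~\cite{Paris}.

\section{Definitions}

\subsection{Subword complexes and shapes}

Throughout, $(W,S)$ is a Coxeter system of finite rank $n$, with
length function $\ell$ and simple roots $\alpha_s$.  The order of $st$
is denoted by $m_{st}$.  We refer to~\cite{Humphreys} for the basic
theory.

\begin{dfn}
  A word $Q$ in the alphabet $S$ \Dfn{contains} $w\in W$ if one of its
  subwords is a reduced word for $w$.  The \Dfn{subword complex}
  $\Delta(Q,w)$ of~\cite{KM04} consists of the sets $F$ of positions
  such that the word $Q\setminus F$, obtained by deleting these
  positions, contains $w$.
\end{dfn}

Let $\min(w,ws)$ be the shorter of $w$ and $ws$.  By the exchange
property we have, for any word $P$ and $s\in S$,
\begin{equation}\label{eq:recursion}
  Ps\text{ contains }w\quad\Longleftrightarrow\quad
  P\text{ contains }\min(w,ws).
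\end{equation}

We fix a total order on $S$, and let $c$ be the word listing $S$ in
increasing order.

\begin{dfn}
  A \Dfn{cell} is a pair $(i,s)\in\Z\times S$, lying in \Dfn{row} $i$
  and \Dfn{column} $s$.  Cells are ordered lexicographically, that is,
  they are read row by row.  We put $\tau(i,s)=(i-1,s)$.

  A \Dfn{shape} is a vector $\lambda=(\lambda_s)_{s\in S}$ of
  non-negative integers.  Its diagram is
  \[
    M_\lambda=\{(i,s):1\leq i\leq\lambda_s\}.
  \]
  Reading the diagram and recording the column of each cell we obtain
  a word $Q_\lambda$, whose positions we identify with the cells.  The
  shape is \Dfn{sortable} if $Q_\lambda$ is reduced, and we then write
  $w_\lambda$ for its product.
\end{dfn}

The elements $w_\lambda$ are the $c$-sortable elements of Nathan
Reading~\cite{Reading}, and $Q_\lambda$ is the $c$-sorting word of
$w_\lambda$.  Let $\lambda+k$ be the shape obtained by adding $k$ to
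each entry of $\lambda$, so that $Q_{\lambda+k}=c^kQ_\lambda$.  For
sortable $\lambda$ we put
\[
  \Delta(\lambda,k)=\Delta(Q_{\lambda+k},w_\lambda).
\]
If $W$ is finite then $w_0$ is $c$-sortable~\cite{Reading}, and for
the corresponding shape $\Delta(\lambda,k)$ is the multi-cluster
complex $\Delta^k_c(W)$.

\subsection{Walks}\label{sec:walks}

Suppose now that $W$ is \Dfn{simply laced}, {\it i.e.},
$m_{st}\in\{2,3\}$ for $s\neq t$, and let $\Gamma$ be its Coxeter
graph.

\begin{dfn}
  A \Dfn{walk} of length $d\geq0$ is a sequence
  $\gamma=(v_0,\dots,v_d)$ of vertices of $\Gamma$ in which
  consecutive vertices are adjacent.  The product of two walks is
  their concatenation if the first ends where the second begins, and
  zero otherwise.  The \Dfn{preprojective algebra} $\Pi$ is the
  complex algebra spanned by the walks, subject to the relations
  \[
    \sum_{t>s}(s,t,s)=\sum_{t<s}(s,t,s)\qquad\text{for }s\in S,
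  \]
  where $t$ runs over the neighbours of $s$.  We write $e_s$ for the
  walk $(s)$.

  The ideal $I_s=\Pi(1-e_s)\Pi$ is spanned by the walks that visit
  some vertex other than $s$.  For a word $P=p_1\dots p_m$ we put
  $I_P=I_{p_1}\cdots I_{p_m}$, the empty product being $\Pi$.
\end{dfn}

We need only the following two properties of these ideals.

\begin{thm}[{\cite[Section~III.1]{BIRS}}]\label{thm:BIRS}
  Let $w\in W$ and $s\in S$.
  \begin{enumerate}
  \item The ideal $I_w=I_P$ is the same for all reduced words $P$ for
    $w$.
  \item If $\ell(ws)>\ell(w)$, and $\xi\in\Pi$ satisfies
    $\xi I_s\subseteq I_w$, then $\xi\in I_w$.
  \end{enumerate}
\end{thm}

\begin{rmk}
  Since the wording in~\cite{BIRS} is different, let us explain the
  translation.  There, $\Gamma$ is connected and not a Dynkin diagram,
  and $\Pi$ is completed with respect to the length of walks.  Neither
  affects the quotients $\Pi/I_P$.  Indeed, $I_P$ contains all walks
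  which are at least as long as $P$, and if we add new vertices $t$ to
  $\Gamma$, the idempotents $e_t$ belong to $I_P$.

  In that setting it is shown that $w\mapsto I_w$ is well defined and
  injective, that $I_w$ is a tilting module, and that for a tilting
  module $T$ and a simple left module $E$ at least one of $T\otimes E$
  and $\Tor_1(T,E)$ vanishes.  Take $E=\Pi/I_s$.  If
  $\ell(ws)>\ell(w)$ then $I_w\otimes E=I_w/I_{ws}$ is non-zero, so
  $\Tor_2(\Pi/I_w,E)=\Tor_1(I_w,E)=0$.  The standard resolution
  \[
    0\to\Pi e_s\to\bigoplus_{t\text{ adjacent to }s}\Pi e_t
    \to\Pi e_s\to E\to0
  \]
  identifies $\Tor_2(\Pi/I_w,E)$ with the set of elements of $\Pi/I_w$
  annihilated by $I_s$.  This gives~(2).
\end{rmk}

\begin{rmk}\label{rmk:w0}
  If $W$ is finite then $I_{w_0}=0$.  Namely, $I_sI_s=I_s$ implies
  $I_{w_0}I_s=I_{w_0}$ for all $s$, hence $I_{w_0}\subseteq(I_c)^r$ for
  all $r$.  But $I_c$ is spanned by walks of positive length, and
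  $\Pi$ is graded by length.
\end{rmk}

\begin{dfn}
  The \Dfn{trace} of a walk $(v_0,\dots,v_d)$ is the sequence of cells
  $y_0,\dots,y_d$, where $y_0=(1,v_0)$ and $y_a$ is the first cell
  after $y_{a-1}$ in column $v_a$.  We call $y_d$ the \Dfn{end cell}
  of the walk.
\end{dfn}

The trace passes to the next row precisely when $v_{a-1}>v_a$.  Each
walk $(s,t,s)$ has exactly one such step.  Therefore the relations are
homogeneous, and
\begin{equation}\label{eq:grading}
  \Pi=\bigoplus_y\Pi_y,
\end{equation}
where $\Pi_y$ is spanned by the walks with end cell $y$.

\subsection{Fillings and chains}

We identify a $0$-$1$-filling of a diagram with the set of cells
containing a one, and draw these cells as dots.

\begin{dfn}\label{dfn:chain}
  Let $W$ be simply laced and let $\lambda$ be sortable.  Cells
  $x_0,\dots,x_k$ form a \Dfn{chain} of length $k+1$ for $\lambda$ if
  there is a walk $\gamma\notin I_{w_\lambda}$, with trace
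  $y_0,\dots,y_d$, and there are indices $a_0\leq\dots\leq a_k$ such
  that
  \[
    x_j=\tau^{-j}y_{a_j}\qquad\text{for }0\leq j\leq k.
  \]
\end{dfn}

The rows of the cells in a chain increase strictly.  We will see in
Remark~\ref{rmk:typeA} that for the staircase these are the usual
north-east chains.

For example, consider type $D_4$ with central vertex $4$.  The shape
of $w_0$ is $\lambda=(3,3,3,3)$.  The walk $(1,4,2,4,1)$ is non-zero
in $\Pi$, and its trace is $(1,1),(1,4),(2,2),(2,4),(3,1)$.  Thus, the
first of the two fillings of $M_{\lambda+2}$ in Figure~\ref{fig:D4} is
a chain.  The second is not, because the relation at the vertex $1$
reads $(1,4,1)=0$.

\begin{figure}[h]
  \[
    \begin{array}{|c|c|c|c|}\hline
      \x&&\phantom\x&\phantom\x\\\hline
      &&&\\\hline
      &\x&&\\\hline
      &&&\\\hline
      \x&&&\\\hline
    \end{array}
    \qquad\qquad
    \begin{array}{|c|c|c|c|}\hline
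      \x&\phantom\x&\phantom\x&\phantom\x\\\hline
      &&&\\\hline
      \x&&&\\\hline
      &&&\\\hline
      \x&&&\\\hline
    \end{array}
  \]
  \caption{a minimal non-face and a face of $\Delta^2_c(D_4)$.}
  \label{fig:D4}
\end{figure}

\begin{dfn}
  An \Dfn{unfolding} of an arbitrary Coxeter system $(W,S)$ is a
  simply laced Coxeter system $(\tilde W,\tilde S)$ together with a
  surjection $\phi:\tilde S\to S$, with the following properties.  No
  two vertices in a fibre of $\phi$ are adjacent.  For $s\neq t$,
  every connected component of the graph induced on
  $\phi^{-1}(\{s,t\})$ is a path with $m_{st}-1$ vertices if $m_{st}$
  is finite, and a cycle with four vertices otherwise.
\end{dfn}

Unfoldings always exist.  Let all fibres have the same even size,
divisible by all the finite numbers $m_{st}-1$, and note that two
paths with $m_{st}-1$ vertices, beginning in opposite fibres, use
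$m_{st}-1$ vertices of each.  For finite groups one may also use the
familiar maps $A_{2n-1}\to B_n$, $E_6\to F_4$, $D_6\to H_3$,
$E_8\to H_4$ and $A_{m-1}\to I_2(m)$.

We order $\tilde S$ such that $\phi$ is weakly increasing, and extend
$\phi$ to cells by $\phi(i,\sigma)=(i,\phi(\sigma))$.  For a word $P$,
let $\tilde P$ be obtained by replacing each letter with its fibre.
For a shape $\lambda$, let $\tilde\lambda=\lambda\circ\phi$, so that
$Q_{\tilde\lambda}=\tilde Q_\lambda$.  Lemma~\ref{lem:unfolding} will
show that $\tilde\lambda$ is sortable whenever $\lambda$ is.

\begin{dfn}
  If $W$ is not simply laced, we fix an unfolding.  A \Dfn{chain} for
  $\lambda$ is then the image under $\phi$ of a chain for
  $\tilde\lambda$.
\end{dfn}

Since $\phi$ preserves rows, it also preserves the length of a chain.

\section{Maximal Fillings and Reduced Words}

Our main result reads as follows.

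\begin{thm}\label{thm:main}
  Let $(W,S)$ be a Coxeter system of rank $n$, let $\lambda$ be a
  sortable shape and let $k\geq0$.  A subset of $M_{\lambda+k}$ is a
  face of $\Delta(\lambda,k)$ if and only if it contains no chain of
  length $k+1$ for $\lambda$.

  Equivalently, a $0$-$1$-filling of $M_{\lambda+k}$ is maximal among
  those without such a chain if and only if its zeros form a reduced
  word for $w_\lambda$.  In particular, every maximal filling has
  exactly $kn$ ones.
\end{thm}

\begin{cor}\label{cor:main}
  The minimal non-faces of $\Delta(\lambda,k)$ are precisely the
  chains of length $k+1$.  In particular, Conjecture~\ref{cnj:main}
  holds for all finite Coxeter groups and all $k$, and the
  Stanley-Reisner ideal of $\Delta^k_c(W)$ is generated in degree
  $k+1$.
\end{cor}

The proofs in~\cite{Rubey,SerranoStump} rely on chute moves and on
antidiagonals of a matrix respectively, and both are specific to the
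symmetric group.  We proceed instead by moving a token along a walk.
The zeros of the filling push it forward, whereas a one allows it to
rest.  The chain will consist of the first $k+1$ cells at which it
rests.

In the next three lemmas $W$ is simply laced.  The first is a form of
the known fact that the Bruhat order corresponds to reverse inclusion
of the ideals $I_w$, see~\cite{ORT}.

\begin{lem}\label{lem:containment}
  A word $P$ contains $w$ if and only if $I_P\subseteq I_w$.
\end{lem}
\begin{proof}
  For the empty word both statements mean that $w=1$, since
  $I_s\neq\Pi$ for all $s$.  By~\eqref{eq:recursion} and induction it
  remains to show that, with $u=\min(w,ws)$,
  \[
    I_PI_s\subseteq I_w\quad\Longleftrightarrow\quad I_P\subseteq I_u.
  \]
  We have $I_uI_s\subseteq I_w\subseteq I_u$.  The first inclusion
  gives the implication from right to left.  The second, together with
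  Theorem~\ref{thm:BIRS}(2) applied to $u$, gives the converse.
\end{proof}

\begin{dfn}
  Let $\gamma=(v_0,\dots,v_d)$ be a walk and let $P$ be a word.  Put a
  token on $v_0$ and read $P$ from left to right.  Whenever the letter
  read is the vertex on which the token stands, the token is pushed to
  the next vertex of $\gamma$.  We say that $\gamma$ \Dfn{survives}
  $P$ if the token is never pushed beyond $v_d$.
\end{dfn}

\begin{lem}\label{lem:survival}
  The ideal $I_P$ is spanned by the walks that survive $P$.
\end{lem}
\begin{proof}
  Let $P=p_1\dots p_m$.  The ideal is spanned by the concatenations
  $\gamma_1\cdots\gamma_m$ in which $\gamma_i$ visits a vertex other
  than $p_i$.  These are the walks $(v_0,\dots,v_d)$ which admit
  indices $0\leq a_1\leq\dots\leq a_m\leq d$ with $v_{a_i}\neq p_i$
  for all $i$.  Consecutive vertices of a walk are distinct.  So, if
  such indices exist, the smallest choice for $a_i$ is the position of
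  the token after reading $p_i$.  Conversely, if the walk survives,
  these positions are such indices.
\end{proof}

The following lemma is the only place where we use that $\lambda$ is
sortable.  It is related to the description of the layers of
$\Pi/I_w$ in~\cite{AIRT}.

\begin{lem}[Extension]\label{lem:extension}
  Let $\lambda$ be sortable, let $w=w_\lambda$, and let
  $\gamma\notin I_w$ be a walk with end cell $y$.  Then the trace of
  $\gamma$ is contained in $M_\lambda$.  Moreover, let $B$ be the part
  of $Q_\lambda$ strictly after $y$.  Then there is a walk $\gamma'$
  that survives $B$ and satisfies $\gamma\gamma'\notin I_w$.
\end{lem}
\begin{proof}
  Consider any walk $\eta$, and read $Q_\lambda$.  The token is pushed
  by the successive cells of the trace of $\eta$, as long as these
  belong to $M_\lambda$.  If one of them does not, then no later cell
  of its column belongs to $M_\lambda$, and the token remains where it
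  is.  Thus, $\eta$ survives $Q_\lambda$ if and only if its trace is
  not contained in $M_\lambda$, and otherwise the token is pushed off
  the walk by the end cell of $\eta$.

  By Lemma~\ref{lem:survival}, $\gamma$ does not survive $Q_\lambda$,
  which proves the first claim.  We may now write $Q_\lambda=AB$,
  where the last letter of $A$ is the cell $y$.  By the previous
  paragraph, a walk with end cell $y$ survives $A$ if and only if it
  survives $Q_\lambda$.  Using Lemma~\ref{lem:survival}
  and~\eqref{eq:grading} we conclude that
  $I_A\cap\Pi_y=I_w\cap\Pi_y$.  Therefore $\gamma\notin I_A$.

  Suppose that $\xi\notin I_u$ and $\ell(us)>\ell(u)$.  By
  Theorem~\ref{thm:BIRS}(2) there is an element of $\xi I_s$ outside
  $I_u$, and hence outside $I_{us}$.  Since $AB$ is reduced, we can
  apply this to the letters of $B$ one after the other, and obtain
  $\gamma I_B\not\subseteq I_w$.  Lemma~\ref{lem:survival} now
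  provides $\gamma'$.
\end{proof}

For groups that are not simply laced we need one more lemma.  It is
essentially contained in~\cite{Crisp,Muehlherr}, but we include the
short argument.

\begin{lem}\label{lem:unfolding}
  For any unfolding, the map $P\mapsto\tilde P$ induces a homomorphism
  $\iota:W\to\tilde W$, and takes reduced words to reduced words.
  Moreover, $P$ contains $w$ if and only if $\tilde P$ contains
  $\iota(w)$.
\end{lem}
\begin{proof}
  The Coxeter number of $A_{m-1}$ is $m$, so $\iota$ is well defined.
  An alternating word in $s$ and $t$ with at most $m_{st}$ letters
  unfolds to a reduced word.  For the paths this is
  \cite[Ch.~V, \S6, Ex.~2]{Bourbaki}.  For the cycles it holds because
  powers of a Coxeter element in an infinite irreducible group are
  reduced~\cite{Speyer}.

  We claim that $\ell(ws)>\ell(w)$ implies that
  $\iota(w)\alpha_\sigma$ is positive for all
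  $\sigma\in\phi^{-1}(s)$.  For $w=1$ this is clear.  Otherwise choose
  $t$ with $\ell(wt)<\ell(w)$, and write $w=vu$, where
  $u\in\langle s,t\rangle$ and $v$ is the shortest element of
  $w\langle s,t\rangle$.  Then $\ell(us)>\ell(u)$.  By the previous
  paragraph, $\iota(u)\alpha_\sigma$ is a non-negative combination of
  simple roots lying over $s$ and $t$.  Since $\ell(v)<\ell(w)$,
  induction shows that $\iota(v)$ maps these to positive roots, which
  proves the claim.

  The simple roots in a fibre are orthogonal, so the claim implies
  that reduced words unfold to reduced words.  It also implies that
  all elements of $\phi^{-1}(s)$ are right descents of $\iota(w)$ if
  $s$ is a right descent of $w$, and that none of them is otherwise.
  Applying~\eqref{eq:recursion} to the letters of this fibre, we find
  that $\tilde P\tilde s$ contains $\iota(w)$ if and only if
  $\tilde P$ contains $\iota(\min(w,ws))$.  As $\iota(w)=1$ only for
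  $w=1$, the last assertion follows by induction on the length of $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $w=w_\lambda$, $Q=Q_{\lambda+k}$ and $F\subseteq M_{\lambda+k}$.
  By Lemma~\ref{lem:unfolding}, $F$ is a face of $\Delta(\lambda,k)$
  if and only if $\phi^{-1}(F)$ is a face of
  $\Delta(\tilde\lambda,k)$.  By definition, $F$ contains a chain of
  length $k+1$ if and only if $\phi^{-1}(F)$ does.  We may thus assume
  that $W$ is simply laced.  Lemmas~\ref{lem:containment}
  and~\ref{lem:survival} then show that $F$ is a non-face if and only
  if some walk outside $I_w$ survives $Q\setminus F$.

  Consider any walk $(v_0,\dots,v_d)$ outside $I_w$, with trace
  $y_0,\dots,y_d$.  We read all cells of $M_{\lambda+k}$, but allow
  only those outside $F$ to push the token.  The token \Dfn{rests} at
  a cell of $F$ if this cell is read while the token stands on its
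  column.  We claim:
  \begin{itemize}
  \item[$(*)$] If the token stands on $v_a$ and has rested $j\leq k$
    times so far, then a further cell will be read in column $v_a$,
    and the next one is $\tau^{-j}y_a$.
  \end{itemize}
  Indeed, $\tau^{-j}y_a$ belongs to $M_{\lambda+k}$, because
  $y_a\in M_\lambda$ by Lemma~\ref{lem:extension}.  The claim is true
  at the beginning.  It remains true after a rest, since the cell
  following $x$ in its column is $\tau^{-1}x$.  It remains true after
  a push, since the rule which produces $y_{a+1}$ from $y_a$ commutes
  with $\tau$.

  Suppose that $F$ is a non-face, and choose a walk outside $I_w$ that
  survives $Q\setminus F$.  By $(*)$, the reading cannot end before
  the token has rested $k+1$ times.  Again by $(*)$, the first $k+1$
  cells at which it rests are of the form $\tau^{-j}y_{a_j}$, with
  $a_0\leq\dots\leq a_k$.  They form a chain contained in $F$.

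  For the converse it suffices to show that a chain
  $F=\{x_0,\dots,x_k\}$ is a non-face.  Let $\gamma$ and
  $a_0,\dots,a_k$ be as in Definition~\ref{dfn:chain}.  Since $I_w$ is
  an ideal, we can shorten $\gamma$ such that its end cell is
  $y=y_{a_k}$.  Let $B$ and $\gamma'$ be as in
  Lemma~\ref{lem:extension}, and apply $(*)$ to $\gamma\gamma'$.
  Assume that the token has rested at $x_0,\dots,x_{j-1}$ and nowhere
  else, and stands on $v_a$ with $a\leq a_j$.  If $a<a_j$, the cell
  $\tau^{-j}y_a$ comes before $x_j$ and after the cells already read,
  so it is not in $F$ and the token is pushed.  If $a=a_j$, the token
  rests at $x_j$.  Thus, when $x_k=\tau^{-k}y$ has been read, the
  token stands on the last vertex of $\gamma$.  The remaining cells
  are not in $F$, and they spell the word $B$, which $\gamma'$
  survives.  Hence $\gamma\gamma'$ survives $Q\setminus F$, and $F$ is
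  a non-face.

  Finally, the facets of $\Delta(\lambda,k)$ are the complements of
  the reduced words for $w$ in $Q$, and $Q$ has $\ell(w)+kn$ letters.
\end{proof}

Corollary~\ref{cor:main} follows because, by
Lemma~\ref{lem:extension}, every chain of length $k+1$ lies in
$M_{\lambda+k}$, and no such chain properly contains another.

\section{Applying the Auslander-Reiten translation}\label{sec:derived}

In this section $W$ is of type $A$, $D$ or $E$, and $\lambda$ is the
shape of $w_0$.  Aslak Buan, Bethany Marsh, Markus Reineke, Idun
Reiten and Gordana Todorov~\cite{BMRRT} described the cluster complex
by the vanishing of extensions between pairs of objects.  The problem
of finding a similar description of $\Delta^k_c(W)$ is raised in
\cite[Section~9]{CLS}.

We recall some results of Dieter Happel~\cite{Happel} and Robert
B\'edard~\cite{Bedard}, see also \cite[Section~8]{CLS}.  Draw an arrow
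from each cell $(i,s)$ to the next cell in column $t$, for every
neighbour $t$ of $s$.  This is the Auslander-Reiten quiver of the
bounded derived category $\mathcal D$ of the path algebra of the
orientation of $\Gamma$ associated with $c$, and $\tau$ is the
Auslander-Reiten translation.  The cells in row $1$ are the
indecomposable projective modules, and the cells of $M_\lambda$ are
the indecomposable modules.  The cells below $M_\lambda$ are their
positive shifts, the cells above it their negative shifts.  Morphisms
are linear combinations of paths, modulo the mesh relations.  Up to
signs, which can be removed by rescaling the arrows, these are the
relations of $\Pi$.  Thus, a path is a non-zero morphism if and only
if its sequence of columns is a non-zero walk in $\Pi$.

\begin{thm}\label{thm:derived}
  Let $k\geq1$.  A set $F\subseteq M_{\lambda+k}$ of objects of
  $\mathcal D$ is a face of $\Delta^k_c(W)$ if and only if, for all
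  $X_0,\dots,X_k\in F$ and all morphisms $f_j:X_{j-1}\to\tau X_j$, the
  composition
  \[
    X_0\xrightarrow{\;f_1\;}\tau X_1\xrightarrow{\;\tau f_2\;}
    \tau^2X_2\longrightarrow\cdots
    \xrightarrow{\;\tau^{k-1}f_k\;}\tau^kX_k
  \]
  is zero.
\end{thm}

For $k=1$ this is the criterion of~\cite{BMRRT}, because
$\Hom(X_0,\tau X_1)$ is dual to $\Ext^1(X_1,X_0)$.

\begin{rmk}\label{rmk:typeA}
  In type $A_n$, with the vertices ordered along the path, we have
  $\lambda_s=n+1-s$.  Identify the cell $(i,s)$ with the diagonal
  $\{a,b\}=\{i,i+s+k\}$ of a polygon with $n+1+2k$ vertices.  A step
  from $s$ to $s-1$ increases $a$ by one, a step from $s$ to $s+1$
  increases $b$ by one, and $\tau^{-1}$ increases both.  A walk
  starting at $s$ is non-zero if and only if it has at most $s-1$
  steps of the first kind and at most $n-s$ of the second.  Hence the
  composition above can be non-zero precisely if
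  \[
    a_0<\dots<a_k<b_0<\dots<b_k,
  \]
  that is, if the diagonals cross mutually.  The inequality $a_k<b_0$
  is the requirement that the rectangle enclosing the chain fits into
  the staircase.
\end{rmk}

\begin{proof}[Proof of Theorem~\ref{thm:derived}]
  By linearity, some composition as displayed is non-zero if and only
  if there is a path from $X_0$ to $\tau^kX_k$, passing through
  $\tau X_1,\tau^2X_2,\dots$ in this order, which is a non-zero
  morphism.  By Remark~\ref{rmk:w0}, the cells $X_0,\dots,X_k$ form a
  chain if and only if there is such a path which, in addition,
  remains non-zero when preceded by a suitable path starting in
  row~$1$.  In view of Theorem~\ref{thm:main} we only have to show
  that the additional condition is automatic.

  The object $X_0$ is a non-negative shift of a module.  Since
  $X_k\in M_{\lambda+k}$, the object $\tau^kX_k$ is a non-positive
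  shift of a module.  If there is a non-zero morphism from the former
  to the latter, both must be modules.  A non-zero homomorphism of
  modules has non-zero composition with some homomorphism from an
  indecomposable projective module, and by linearity the latter can be
  taken to be a path.
\end{proof}

\section{Recognising multi-cluster complexes}\label{sec:words}

From now on $W$ is any finite Coxeter group and $k\geq1$.  We put
$N=\ell(w_0)$, and $\psi(s)=w_0sw_0$ for $s\in S$.  A word $Q$ has the
\Dfn{strong intervening neighbours property}, or \Dfn{SIN-property},
if it contains $w_0$ and any two non-commuting generators alternate in
$Q\psi(Q)$.  It is shown in~\cite{CLS} that, up to commutations, these
are exactly the words used to define the multi-cluster complexes
(allowing $k=0$).  It is conjectured there that no other word yields a
multi-cluster complex of $W$.  We show that the absence of small
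non-faces already suffices to recognise these words.

\begin{dfn}
  A word $Q$ is \Dfn{$k$-robust} if $Q\setminus F$ contains $w_0$ for
  every set $F$ of at most $k$ positions.  It is \Dfn{tight} if it is
  $k$-robust and has exactly $N+kn$ letters.
\end{dfn}

In type $A$, a $k$-robust word is a sorting network with adjacent
comparators which tolerates $k$ faults, in the sense of Andrew Yao and
Frances Yao~\cite{YaoYao}.

\begin{thm}\label{thm:SIN}
  A $k$-robust word has at least $N+kn$ letters, and every tight word
  has the SIN-property.
\end{thm}

\begin{cor}
  If $\Delta(Q,w)$, for $w\in W$, is isomorphic to $\Delta^k_c(W)$,
  then $w=w_0$ and $Q$ has the SIN-property.
\end{cor}
\begin{proof}
  Comparing facets, we see that $Q$ has $\ell(w)+kn$ letters.  By
  Corollary~\ref{cor:main} the complex has $N+kn$ vertices, and any
  $k$ of them form a face.  Hence $\ell(w)=N$, every position is a
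  vertex, and $Q$ is tight.
\end{proof}

The \Dfn{greedy subword} of $Q$ is obtained by reading $Q$ from left
to right and keeping a letter whenever the word kept so far remains
reduced.  Its product is the Demazure product $\delta(Q)$.  Recall
from~\cite{KM04} that $\delta(Q)$ is invariant under commutations and
braid moves, and that $Q$ contains $w_0$ if and only if
$\delta(Q)=w_0$.  We write $W_{\hat s}$ for the subgroup generated by
$S\setminus\{s\}$.

\begin{lem}\label{lem:greedy}
  In a $k$-robust word, every generator $s$ occurs at least $k$ more
  times after its last occurrence in the greedy subword.  Thus, the
  word has at least $N+kn$ letters.  If it is tight, the greedy
  subword omits precisely the last $k$ occurrences of each generator.
\end{lem}
\begin{proof}
  Let $p$ be the position of the last $s$ that is kept, and let $u$ be
  the product of the letters kept before $p$.  Let $F$ be the set of
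  occurrences of $s$ from $p$ onwards.  Then
  $\delta(Q\setminus F)\in uW_{\hat s}$.  Every element of
  $w_0W_{\hat s}$ has $s$ as a right descent, whereas $u$ does not.
  So $\delta(Q\setminus F)\neq w_0$, and $F$ has more than $k$
  elements.
\end{proof}

In particular, every generator occurs at least $k+1$ times.  We now
fix a tight word $Q$, with $L$ letters, and consider the doubly
infinite word
\[
  Q^\infty=\cdots Q\,\psi(Q)\,Q\,\psi(Q)\cdots.
\]
A set $C\subset\Z$ of its positions is a \Dfn{cut} if it contains all
sufficiently small and no sufficiently large integers, and if $p\in C$
implies $p'\in C$ whenever $p'<p$ and the letters at $p$ and $p'$ are
equal or do not commute.  The translate $C+L$ is then a cut, too.

\begin{lem}\label{lem:cut}
  For every cut $C$ we have $C\subseteq C+L$, and the subword $Q_C$ of
  $Q^\infty$ at the positions $(C+L)\setminus C$ is tight.
\end{lem}
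\begin{proof}
  Since $sw_0=w_0\psi(s)$, it follows from~\eqref{eq:recursion} and
  its mirror image that $sU$ contains $w_0$ if and only if $U\psi(s)$
  does.  Thus, tightness is invariant under the rotation
  $sU\leftrightarrow U\psi(s)$, and clearly also under commutations.
  This proves the lemma when $C$ is an interval.

  Any cut is obtained from an interval by adding the remaining
  positions in increasing order, and all intermediate sets are cuts.
  So suppose that the lemma holds for $C$, and that $C'=C\cup\{p\}$ is
  a larger cut.  Then $p$ is the first occurrence outside $C$ of its
  letter $s$.  Since $s$ occurs in $Q_C$, we have $p\in C+L$.  The
  letters of $Q_C$ before $p$ commute with $s$, because $C'$ is a cut.
  Those after $p+L$ commute with $\psi(s)$, because $C+L$ is a cut.
  Hence $Q_{C'}$ arises from $Q_C$ by commutations and one rotation.
\end{proof}

A \Dfn{gap} of $s$ is the stretch of $Q^\infty$ between two
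consecutive occurrences of $s$.

\begin{lem}\label{lem:gaps}
  If $s$ and $t$ do not commute, then any $k$ consecutive gaps of $s$
  together contain at most $k$ occurrences of $t$.
\end{lem}
\begin{proof}
  Let $p_0<\dots<p_k$ be consecutive occurrences of $s$, and let $Us$
  be the factor of length $L$ ending at $p_k$.  Both $Us$ and
  $\psi(s)U$ are tight, and $p_0,\dots,p_{k-1}$ lie in $U$.  By
  Lemma~\ref{lem:greedy} the greedy subwords of these two words are
  \[
    V_1\,s\,V_2\qquad\text{and}\qquad\psi(s)\,V_1V_2,
  \]
  where the displayed $s$ is the one at $p_0$, and $V_2$ does not
  involve $s$.  Both are reduced words for $w_0$.  Hence the product
  $v\in W_{\hat s}$ of $V_2$ commutes with $s$.  As $v$ does not
  change the coefficient of $\alpha_s$, it fixes $\alpha_s$.

  The vector $-\alpha_s$ is dominant for $W_{\hat s}$, so its
  stabiliser in this group is generated by the simple reflections that
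  fix it \cite[Theorem~1.12]{Humphreys}.  Thus $t$ does not occur in
  the reduced word $V_2$.  In other words, every $t$ between $p_0$ and
  $p_k$ is omitted from the greedy subword of $Us$, and only $k$
  occurrences of $t$ are omitted.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SIN}]
  It remains to show that any two non-commuting generators $s$ and $t$
  alternate in $Q^\infty$.  Remove the edge between them from the
  Coxeter graph.  By the classification of finite Coxeter groups we
  may assume, exchanging $s$ and $t$ if necessary, that the component
  of $s$ is a path $s=s_1,s_2,\dots,s_m$ without labelled edges.  By
  induction on $m$, the generators $s_i$ and $s_{i+1}$ alternate for
  all $i<m$.  By Lemma~\ref{lem:gaps} it is enough to show that every
  gap of $s$ contains an occurrence of $t$.

  Assume that there is no $t$ between the consecutive occurrences
  $p_1<q_1$ of $s$.  For $i<m$, let $p_{i+1}$ and $q_{i+1}$ be the
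  last occurrences of $s_{i+1}$ before $p_i$ and $q_i$ respectively.
  By alternation these are consecutive occurrences, and
  \[
    p_{i+1}<p_i<q_{i+1}<q_i.
  \]
  Let $C$ consist of the occurrences of $s_i$ before $p_i$, for
  $1\leq i\leq m$, and of the occurrences of all other generators
  before $p_1$.  Alternation shows that $C$ is a cut.  Since there is
  no $t$ between $p_1$ and $q_1$, adding all $p_i$ and $q_i$ to $C$
  yields another cut.  These positions belong to $Q_C$, in which every
  generator occurs at least twice.  Therefore, commutations transform
  $Q_C$ into a tight word beginning with
  \[
    s_m\cdots s_2s_1\;s_m\cdots s_2s_1.
  \]

  For $2\leq j\leq m$, commutations and a braid move transform
  $s_m\cdots s_1\,s_j$ into $s_{j-1}\,s_m\cdots s_1$.  Hence the first
  $2m-1$ letters are equivalent to a word ending with $s$, and the
  second $s$ is omitted from the greedy subword.  By
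  Lemma~\ref{lem:greedy} all later occurrences of $s$ are omitted as
  well.  Thus $w_0=usv$, with $u=s_m\cdots s_2$ and
  $v\in W_{\hat s}$.  Since $u$ fixes $\alpha_t$,
  \[
    w_0^{-1}\alpha_t=v^{-1}s\,\alpha_t.
  \]
  The coefficient of $\alpha_s$ on the right hand side is positive.
  This is impossible, because $w_0^{-1}\alpha_t$ is a negative root.
\end{proof}

As a reason to believe in this characterisation, it is further
conjectured in \cite[Section~9]{CLS} that, among all words $Q$ with
$N+kn$ letters, those with the SIN-property maximise the number of
facets of $\Delta(Q,w_0)$.  This, however, fails.

\begin{prop}
  In type $A_3$, for all sufficiently large $k$, there is a word $Q$
  with $6+3k$ letters such that $\Delta(Q,w_0)$ has more facets than
  $\Delta^k_c(A_3)$.
\end{prop}
\begin{proof}
  There are $16$ reduced words for $w_0$.  The middle generator $s_2$
  occurs twice in $12$ of them, and three times in the other $4$.  The
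  multi-cluster complex does not depend on $c$ up to
  isomorphism~\cite{CLS}, and for $c=s_1s_3s_2$ its word is $c^{k+2}$.
  So it has at most $16\binom{k+7}{6}$ facets.

  Let $Q$ consist of $r=\lfloor3k/10\rfloor$ copies of
  $s_1^3s_2^4s_3^3$, followed by arbitrary letters.  Counting only the
  subwords whose letters come from six different copies, we obtain at
  least
  \[
    (12\cdot3^4\cdot4^2+4\cdot3^3\cdot4^3)\binom r6=22464\binom r6
  \]
  facets.  The claim follows from $22464\cdot(3/10)^6>16.3$.
\end{proof}

We do not know whether the cluster complex, that is, the case $k=1$,
always has the maximal number of facets.

\begin{thebibliography}{99}

\bibitem{AIRT} C.~Amiot, O.~Iyama, I.~Reiten and G.~Todorov,
  \emph{Preprojective algebras and $c$-sortable words}, Proc. Lond.
  Math. Soc. \textbf{104} (2012), 513--539.

\bibitem{Bedard} R.~B\'edard, \emph{On commutation classes of reduced
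    words in Weyl groups}, European J. Combin. \textbf{20} (1999),
  483--505.

\bibitem{BGS} L.~Bossinger, M.~Gorsky and J.~Simental, \emph{Torus
    actions on compactified braid varieties and polytopality of
    subword complexes}, arXiv:2609.12414.

\bibitem{Bourbaki} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie,
    Chapitres IV--VI}, Hermann, 1968.

\bibitem{BIRS} A.~Buan, O.~Iyama, I.~Reiten and J.~Scott,
  \emph{Cluster structures for $2$-Calabi-Yau categories and unipotent
    groups}, Compos. Math. \textbf{145} (2009), 1035--1079.

\bibitem{BMRRT} A.~Buan, B.~Marsh, M.~Reineke, I.~Reiten and
  G.~Todorov, \emph{Tilting theory and cluster combinatorics}, Adv.
  Math. \textbf{204} (2006), 572--618.

\bibitem{CLS} C.~Ceballos, J.-P.~Labb\'e and C.~Stump, \emph{Subword
    complexes, cluster complexes, and generalized multi-associahedra},
  J. Algebraic Combin. \textbf{39} (2014), 17--51.

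\bibitem{Crisp} J.~Crisp, \emph{Injective maps between Artin groups},
  in: Geometric group theory down under, de Gruyter, 1999, 119--137.

\bibitem{Happel} D.~Happel, \emph{On the derived category of a
    finite-dimensional algebra}, Comment. Math. Helv. \textbf{62}
  (1987), 339--389.

\bibitem{Humphreys} J.~E.~Humphreys, \emph{Reflection groups and
    Coxeter groups}, Cambridge University Press, 1990.

\bibitem{IyamaReiten} O.~Iyama and I.~Reiten, \emph{Fomin-Zelevinsky
    mutation and tilting modules over Calabi-Yau algebras}, Amer. J.
  Math. \textbf{130} (2008), 1087--1149.

\bibitem{JiaMiller} N.~Jia and E.~Miller, \emph{Duality of
    antidiagonals and pipe dreams}, S\'em. Lothar. Combin. \textbf{58}
  (2008), Art. B58e.

\bibitem{Jonsson} J.~Jonsson, \emph{Generalized triangulations and
    diagonal-free subsets of stack polyominoes}, J. Combin. Theory
  Ser. A \textbf{112} (2005), 117--142.

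\bibitem{KM04} A.~Knutson and E.~Miller, \emph{Subword complexes in
    Coxeter groups}, Adv. Math. \textbf{184} (2004), 161--176.

\bibitem{KM05} A.~Knutson and E.~Miller, \emph{Gr\"obner geometry of
    Schubert polynomials}, Ann. of Math. \textbf{161} (2005),
  1245--1318.

\bibitem{Li} Z.~Li, \emph{Polytopal realization of double root free
    subword complexes}, arXiv:2611.18518.

\bibitem{Lusztig} G.~Lusztig, \emph{Some examples of square integrable
    representations of semisimple $p$-adic groups}, Trans. Amer. Math.
  Soc. \textbf{277} (1983), 623--653.

\bibitem{Muehlherr} B.~M\"uhlherr, \emph{Coxeter groups in Coxeter
    groups}, in: Finite geometry and combinatorics, Cambridge
  University Press, 1993, 277--287.

\bibitem{ORT} S.~Oppermann, I.~Reiten and H.~Thomas, \emph{Quotient
    closed subcategories of quiver representations}, Compos. Math.
  \textbf{151} (2015), 568--602.

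\bibitem{Paris} L.~Paris, \emph{Artin monoids inject in their groups},
  Comment. Math. Helv. \textbf{77} (2002), 609--637.

\bibitem{PilaudPocchiola} V.~Pilaud and M.~Pocchiola,
  \emph{Multitriangulations, pseudotriangulations and primitive
    sorting networks}, Discrete Comput. Geom. \textbf{48} (2012),
  142--191.

\bibitem{Reading} N.~Reading, \emph{Clusters, Coxeter-sortable
    elements and noncrossing partitions}, Trans. Amer. Math. Soc.
  \textbf{359} (2007), 5931--5958.

\bibitem{Rubey} M.~Rubey, \emph{Maximal $0$-$1$-fillings of moon
    polyominoes with restricted chain lengths and rc-graphs}, Adv. in
  Appl. Math. \textbf{48} (2012), 290--305.

\bibitem{SerranoStump} L.~Serrano and C.~Stump, \emph{Maximal fillings
    of moon polyominoes, simplicial complexes, and Schubert
    polynomials}, Electron. J. Combin. \textbf{19} (2012), Paper 16.

\bibitem{SollWelker} D.~Soll and V.~Welker, \emph{Type-B generalized
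    triangulations and determinantal ideals}, Discrete Math.
  \textbf{309} (2009), 2782--2797.

\bibitem{Speyer} D.~Speyer, \emph{Powers of Coxeter elements in
    infinite groups are reduced}, Proc. Amer. Math. Soc. \textbf{137}
  (2009), 1295--1302.

\bibitem{Stump} C.~Stump, \emph{A new perspective on
    $k$-triangulations}, J. Combin. Theory Ser. A \textbf{118} (2011),
  1794--1800.

\bibitem{Woo} A.~Woo, \emph{Catalan numbers and Schubert polynomials
    for $w=1(n+1)\dots2$}, arXiv:math/0407160.

\bibitem{YaoYao} A.~C.~Yao and F.~F.~Yao, \emph{On fault-tolerant
    networks for sorting}, SIAM J. Comput. \textbf{14} (1985),
  120--128.

\end{thebibliography}

\end{document}
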